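\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Domains of attraction of non-monotone and backward waves]{Domains of attraction and sharp convergence rates of non-monotone and backward waves for delay non-local reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

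\begin{abstract}
We consider the monostable equation $\dot v=v_{xx}-v+\int g(v(t-h,x-y))K(dy)$ on the line, where $|g|_{Lip}=g'(0)$, $g$ need not be monotone and $K$ need not be symmetric. For every admissible speed we find the exact domain of attraction of the semi-wavefront: Bramson's necessary and sufficient conditions hold, with no assumption on the dynamics behind the front. Steep data converge to the critical wave located at $c_*t-\frac{3}{2\lambda_*}\log t+x_\infty$. We also characterize when the convergence is uniform on $\R$. Finally, the critical wavefront attracts at the rate $o(1/t)$ in the class where $O(t^{-1/2})$ was known, and at the rate $t^{-3/2}$ under a first moment condition. Both exponents are sharp.
\end{abstract}

\maketitle

\noindent{\it Keywords}: semi-wavefront, domain of attraction, logarithmic delay, non-local, delay, reaction-diffusion equations

\section{Introduction}

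Our subject is the large time behavior of the non-negative solutions of
\begin{equation}\label{eq}
\dot v(t,x)=v_{xx}(t,x)-v(t,x)+\int_\R g(v(t-h,x-y))K(dy),\qquad x\in\R,\ t>0 .
\end{equation}
Here $v$ is a density of adults, $h>0$ is the maturation time, $g$ is the birth function, and the probability measure $K$ describes the displacement of juveniles. The standard example is Nicholson's blowflies equation, which after rescaling has
\begin{equation}\label{nich}
g(u)=p\,ue^{-u},\qquad p>1 .
\end{equation}
Invasions are described by {\it semi-wavefronts}: bounded non-negative solutions $\phi(x-ct)$ with $\phi(+\infty)=0$ and $\liminf_{z\to-\infty}\phi(z)>0$. If $g$ is not monotone, the comparison principle fails and $\phi$ may oscillate. If $K$ is not symmetric, the minimal speed $c_*$ may be negative, which gives {\it backward waves}.

For the Fisher--KPP equation without delay, Bramson \cite{Br} found necessary and sufficient conditions on the datum for convergence to a wave, and the lag $\frac{3}{2\lambda_*}\log t$ for steep data. Analytic proofs are in \cite{Lau,HNRR,NRR}. Gallay \cite{Ga} obtained the rate $t^{-3/2}$ for small perturbations of the critical wave. The logarithmic lag is now known for non-local and lattice diffusion \cite{Gr,Ro,BFRZ} and for some undelayed equations without comparison principle \cite{BHR,AS}. Recently it was obtained, up to $O(1)$, for an order preserving age-structured model \cite{FRZ}.

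For \eqref{eq}, the stability results start from a datum whose tail is close to that of a given wave. Mei, Ou and Zhao \cite{MOZ} treated monotone $g$, and Mei, Zhang and Zhang \cite{MZZ} the local Nicholson equation. The work closest to ours is that of Solar \cite[Theorem 2.8]{So}, which allows non-monotone $g$ and asymmetric $K$. It assumes that $|g|_{Lip}=g'(0)$, that $g$ is a contraction on a certain interval $I_g$ containing the positive equilibrium $\kappa$, and that the perturbation is integrable with an exponential weight. In all three papers the rate for the critical wave is $O(t^{-1/2})$. Solar and Trofimchuk \cite{ST2} enlarged the class of data for local equations by allowing an asymptotic phase, and Benguria and Solar \cite{BS} estimated level sets. We know of no earlier result on convergence to a wave for \eqref{eq}, with $|g|_{Lip}=g'(0)$, that covers step or compactly supported data.

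We keep the hypothesis $|g|_{Lip}=g'(0)$ and prove the analogue of Bramson's characterization for all speeds, together with the logarithmic lag up to $o(1)$. Nothing is assumed about $\kappa$, so both results hold for \eqref{nich} for all $p$ and $h$. We then replace the contraction hypothesis of \cite{So} by a necessary and sufficient condition for uniform convergence, and find the true rates for the critical wave.

Several of our tools are borrowed. The domination of a difference of solutions by the linearized flow is used in \cite{So,MZZ}, and for uniqueness of waves in \cite{ST1}. The link between the leading edge and the Dirichlet heat kernel comes from \cite{HNRR,NRR}, and its approximation by odd solutions on the whole line from \cite{Ro,BFRZ}. We also use the cyclic lemma for random walks \cite{Sp}. The main new steps are an iteration over time scales, which turns a bound on the exponential order of the datum into a polynomial bound near the front, and a Liouville theorem which needs no comparison principle. For entire solutions of the classical equation see \cite{HN,GWZ}.

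Section 2 contains the statements. Sections 3 and 4 give linear estimates and lower estimates. The domains of attraction are determined in Section 5, and the position of the front and the rates in Section 6.

\section{Main Results and Discussion}

\subsection{Domains of attraction of semi-wavefronts}
The following conditions are assumed throughout.

\medskip
{\bf (M)} The function $g:[0,\infty)\to[0,\infty)$ is bounded, $g(0)=0$, $g(u)>0$ for $u>0$, $g\in C^{1,\alpha}$ near $0$ for some $\alpha\in(0,1)$, and $|g|_{Lip}=g'(0)=:a>1$.

\medskip
{\bf (K)} $K$ is a probability measure, and $\hat K(\theta):=\int e^{\theta y}K(dy)$ is finite exactly on an open interval $I_K\ni0$.

\medskip
\noindent The local equation, $K=\delta_0$, is included. For $\theta\in I_K$ let $\omega(\theta)$ be the unique real root of
$$\omega+1-\theta^2=a\hat K(\theta)e^{-h\omega},$$
so that $e_\theta(t,x):=e^{-\theta x+\omega(\theta)t}$ solves the linearization of \eqref{eq} at zero. Put
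$$q_\theta:=\omega(\theta)+1-\theta^2>0,\qquad \Lambda(\theta):=\omega(\theta)-\theta\omega'(\theta).$$
Logarithmic differentiation gives $(h+1/q)\omega''=2/q+(q'/q)^2+(\log\hat K)''>0$. Also $\omega(0)>0$, and $\omega(\theta)/\theta\to\infty$ at the right end of $I_K$. Hence $\Lambda$ has exactly one positive zero $\lambda_*$, and $\omega(\theta)/\theta$ decreases on $(0,\lambda_*]$ from $+\infty$ to $c_*:=\omega'(\lambda_*)$. For $c\ge c_*$ let $\lambda_c\in(0,\lambda_*]$ solve $\omega(\lambda)=c\lambda$.

For each $c\geq c_*$ there is a semi-wavefront $\phi_c$, unique up to translation. This goes back to \cite{GPT,AGT}, and it is proved again in Section 5. We write $\phi_*=\phi_{c_*}$ and normalize by
$$\phi_c(z)\sim e^{-\lambda_cz}\quad(c>c_*),\qquad \phi_*(z)\sim ze^{-\lambda_*z},\qquad z\to+\infty .$$
The waves vanishing at $-\infty$ are covered by reflecting $K$.

An {\it initial datum} is a bounded Borel function $v_0:[-h,0]\times\R\to[0,\infty)$ for which the measure
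$$\mm(dx):=\Big(v_0(0,x)+\int_{-h}^0v_0(s,x)\,ds\Big)dx$$
is not zero. We denote by $v$ the corresponding mild solution.

\begin{definition}
The solution $v$ converges in shape to $\phi_c$ along $m(t)$ if, for each $N$,
\begin{equation}\label{shape}
\lim_{t\to\infty}\ \sup_{-h\le s\le0,\ z\ge-N}|v(t+s,m(t)+z)-\phi_c(z-cs)|=0 .
\end{equation}
The convergence is uniform if the supremum can be taken over all $z\in\R$.
\end{definition}

\begin{thm}\label{A}
Let $c\ge c_*$ and consider the conditions
\begin{align}
&\limsup_{x\to+\infty}x^{-1}\log\mm([x,x+1])\le-\lambda_c,\label{Tp}\\
&\liminf_{x\to+\infty}x^{-1}\log\mm([x,(1+\eps)x])\ge-\lambda_c\quad\hbox{for every }\eps>0.\label{Tm}
\end{align}
\begin{itemize}
\item[(i)] If $c=c_*$, then $v$ converges in shape to $\phi_*$ along some $m(t)$ if and only if \eqref{Tp} holds.
\item[(ii)] If $c>c_*$, then $v$ converges in shape to $\phi_c$ along some $m(t)$ if and only if \eqref{Tp} and \eqref{Tm} hold.
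\end{itemize}
\end{thm}

For steep data the position of the front is explicit.

\begin{thm}\label{B}
If $\int(1+|x|)e^{\lambda_*x}\mm(dx)<\infty$, in particular if $v_0$ vanishes for large $x$, then there is $x_\infty\in\R$ such that $v$ converges in shape to $\phi_*$ along
$$m(t)=c_*t-\frac{3}{2\lambda_*}\log t+x_\infty .$$
\end{thm}

\subsection{Global stability of wavefronts on the line}
In this subsection $g$ has exactly one positive fixed point $\kappa$. An {\it entire solution} is a bounded non-negative solution on $\R^2$. We use the following conditions.

\medskip
{\bf (IC)} $\liminf_{x\to-\infty}\mm([x,x+1])>0$.

{\bf (E)} The only entire solution with positive infimum is $\kappa$.

{\bf (G)} The only positive fixed point of $g\circ g$ is $\kappa$.

\begin{thm}\label{C}
Let $c\ge c_*$. If {\bf (E)} holds, then $\phi_c(-\infty)=\kappa$, and for data satisfying {\bf (IC)} convergence in shape to $\phi_c$ is always uniform. Conversely, if the convergence is uniform for all data satisfying {\bf (IC)} and the conditions of Theorem \ref{A}, then {\bf (E)} holds. Moreover, {\bf (G)} implies {\bf (E)} for all $h$ and $K$.
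\end{thm}

To state the rates, put
$$\mathfrak d(dx):=\Big(|v_0(0,x)-\phi_*(x)|+\int_{-h}^0|v_0(s,x)-\phi_*(x-c_*s)|\,ds\Big)dx .$$

\begin{thm}\label{D}
Assume {\bf (E)} and {\bf (IC)}, and let $g$ be a contraction on some neighborhood of $\kappa$.
\begin{itemize}
\item[(i)] If $\int e^{\lambda_*x}\mathfrak d(dx)<\infty$, then
$$\|v(t,c_*t+\cdot)-\phi_*\|_{L^\infty(\R)}=o(1/t).$$
For each $\gamma\in(1,3/2)$ there is such a datum for which this norm is of exact order $t^{-\gamma}$.
\item[(ii)] If $\int(1+|x|)e^{\lambda_*x}\mathfrak d(dx)<\infty$, then there is $\beta\in\R$ such that
$$t^{3/2}\big(v(t,c_*t+\cdot)-\phi_*\big)\to-\frac{\beta}{\lambda_*}\phi_*'\quad\hbox{uniformly on }\R .$$
There are compactly supported perturbations of $\phi_*$ with $\beta\neq0$.
\end{itemize}
\end{thm}

\begin{rem}\rm
In \cite{So}, $I_g=[m_g,M_g]$ with $M_g=\max_{[0,\kappa]}g$ and $m_g=\min_{[\kappa,M_g]}g$, and the proof of \cite[Theorem 2.8]{So} uses that $g$ is a contraction on a neighborhood of $I_g$. Every positive $2$-cycle lies in $I_g$, so this implies {\bf (G)}. Thus Theorem \ref{D}(i) applies in that setting, where it improves $O(t^{-1/2})$ to $o(1/t)$. The optimality of $t^{-1/2}$ in \cite{BS} concerns the weighted norm, not the uniform one. We do not know whether $|g|_{Lip}=g'(0)$ can be weakened to $g(u)\le g'(0)u$ in the monostable case.
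\end{rem}

The map \eqref{nich} satisfies {\bf (M)}, and it is well known to satisfy {\bf (G)} for $p\le e^2$. Since $g'(\kappa)=1-\log p$, we obtain the following.

\begin{coro}[Nicholson's model]
For \eqref{nich}, Theorems \ref{A} and \ref{B} hold for all $p>1$, $h>0$ and all $K$ satisfying {\bf (K)}. Under {\bf (IC)}, the convergence is uniform if $p\le e^2$, and Theorem \ref{D} applies if $p<e^2$.
\end{coro}

\section{Some Linear Estimates}

Below, $C$ and $\delta$ are large and small positive constants, and $O(R^{-\infty})$ means $O(R^{-n})$ for every $n$. The symbol $*$ is convolution in $(t,x)$. Let $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and
$$P(t,x)=e^{-t}\Gamma_t(x)\one_{t>0},\qquad Q=\delta_h\otimes K,\qquad\mu=P*Q .$$
Then $\mu$ is a probability density on $(h,\infty)\times\R$, and
\begin{equation}\label{lap}
\int e^{\theta y-s\tau}\mu(d\tau,dy)=\frac{\hat K(\theta)e^{-sh}}{s+1-\theta^2}\quad(s>\theta^2-1),\qquad a\mu*e_\theta=e_\theta .
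\end{equation}
We encode the state of $v$ at time $t_0$ by the measure
$$\nu^{t_0}=\delta_{t_0}\otimes v(t_0,x)dx+Q*(g(v)\one_{t_0-h<t\le t_0})$$
on $[t_0,t_0+h]\times\R$, and write $\nu=\nu^0$. Equation \eqref{eq} then reads
\begin{equation}\label{mild}
v=P*\nu^{t_0}+\mu*(g(v)\one_{t>t_0}),\qquad t>t_0 .
\end{equation}
It is uniquely solved in steps of length $h$, and $0\le v\le M:=\max\{\sup v_0,\sup g\}$. Solutions are uniformly H\"older continuous for $t\ge1$. So if $t_n\to\infty$, the translates $v(t_n+\cdot,x_n+\cdot)$ converge locally uniformly, along a subsequence, to an entire solution $V=\mu*g(V)$.

Put $f(u)=au-g(u)\geq 0$. By {\bf (M)}, on $[0,M]$ we have
\begin{equation}\label{fg}
\delta u\le g(u)\le au,\qquad |f(u)-f(u')|\le C\max\{u,u'\}^\alpha|u-u'| .
\end{equation}
Define $G=\sum_{n\ge0}a^n\mu^{*n}*P$ and $H=G*Q=\sum_{n\ge1}a^{n-1}\mu^{*n}$. At time $t$ only the terms with $n\le t/h$ are present. Iterating \eqref{mild} gives, for $t>t_0$ and any solutions $v,v_1,v_2$,
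\begin{equation}\label{duh}
v=G*\nu^{t_0}-H*(f(v)\one_{t>t_0}),\qquad|v_1-v_2|\le G*|\nu_1^{t_0}-\nu_2^{t_0}| .
\end{equation}
In particular, if $|v_1-v_2|$ is bounded on $[t_0-h,t_0]\times\R$ by a positive combination of functions $e_\theta$, then this bound persists for $t>t_0$.

\begin{lem}\label{ker}
Uniformly for $\theta$ in compact subsets of $I_K$:
\begin{itemize}
\item[(i)] $G(t,x)\le Ct^{-1/2}e_\theta(t,x)$ and $\int e^{\theta x}G(t,x)dx\le e^{\omega(\theta)t}$ for $t>0$.
\item[(ii)] For $t\ge2h$, with $d_\theta=1/(1+hq_\theta)$ and $\sigma_\theta=\omega''(\theta)/2$,
$$G(t,x)=e_\theta(t,x)\big[d_\theta\,\Gamma_{\sigma_\theta t}(x-\omega'(\theta)t)+O(1/t)\big].$$
\end{itemize}
\end{lem}

\begin{proof}
Let $q=q_\theta$. The function $y_k(t)=\int e^{(\theta+ik)x-\omega(\theta)t}G(t,x)dx$ is the fundamental solution of
$$y'(t)=-(q+k^2-2i\theta k)y(t)+q\frac{\hat K(\theta+ik)}{\hat K(\theta)}y(t-h).$$
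So $|y_k|$ is at most the fundamental solution of $y'=-(q+k^2)y+qy(t-h)$. As in \cite[Lemma 4.1]{So}, the inequality $\log(1+x)\le x$ shows that the right side of
\begin{equation}\label{high}
|y_k(t)|\le(1+\eps k^2)^{-t/h},\qquad\eps=1/(q+1/h),
\end{equation}
is a super-solution of the latter equation. This proves \eqref{high}.

For $k=0$ the characteristic equation is $s+q=qe^{-sh}$. Its only root with ${\rm Re}\,s\ge0$ is the simple root $0$. By continuity and the residue formula, there is $k_0>0$ such that
\begin{equation}\label{low}
y_k(t)=d(\theta+ik)e^{t(\omega(\theta+ik)-\omega(\theta))}+O(e^{-\delta t}),\qquad|k|\le k_0 .
\end{equation}
Here $d$ and $\omega$ are analytic and real on the real axis, and $d(\theta)=d_\theta$. The main term in \eqref{low} differs from $d_\theta e^{ik\omega'(\theta)t-\sigma_\theta k^2t}$ by at most $C(|k|+t|k|^3)e^{-\delta k^2t}$. Fourier inversion now gives (ii), and the first bound in (i) for $t\ge2h$. For $t\le2h$ that bound follows from $G=P+aQ*(tP)$. The second bound in (i) is \eqref{high} with $k=0$.
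\end{proof}

For a function or measure $u$ we pass to the critical frame by
$$\tilde u(t,z):=e^{\lambda_*z}u(t,c_*t+z).$$
This operation commutes with convolution. Let $\sigma=\sigma_{\lambda_*}$ and
$$\G(t,z,y):=\tilde G(t,z-y)-\tilde G(t,-z-y).$$
Given two solutions $v$, $\psi$ and a time $t_0$, put
$$U=\tilde v-\tilde\psi,\quad F=\widetilde{f(v)}-\widetilde{f(\psi)},\quad A=\tilde Q*(F\one_{t>t_0}),\quad\rho=\tilde\nu_v^{t_0}-\tilde\nu_\psi^{t_0},$$
and $\F(t)=\int(1+|z|)|F(t,z)|dz$. Then $\int(1+|y|)|A(s,y)|dy\le C\F(s-h)$, and \eqref{duh} gives
\begin{equation}\label{refl}
U(t,z)-U(t,-z)=\int\G(t-s,z,y)\,d(\rho-A)(s,y).
\end{equation}
For large $z$ the term $U(t,-z)$ is negligible, because $|U(t,z)|\le Me^{\lambda_*z}$ for all $z$.

\begin{lem}\label{odd}
Let $z\ge1$ and $y\in\R$.
\begin{itemize}
\item[(i)] $|\G(t,z,y)|\le Ct^{-3/2}\min\{z,\sqrt t\}\min\{1+|y|,\sqrt t\}$ for $t>0$. Hence
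$$\int_0^T|\G(t,z,y)|\,dt\le C(1+|y|)\log(2+T).$$
\item[(ii)] There are $\beta_1>0$ and $\beta_2\in\R$ such that, as $t\to\infty$, $s/t\to0$ and $z/\sqrt t\to0$, uniformly in $y$,
$$\G(t-s,z,y)=zt^{-3/2}\big[\beta_1ye^{-y^2/4\sigma t}+\beta_2+o(1)\min\{1+|y|,\sqrt t\}\big].$$
\end{itemize}
\end{lem}

\begin{proof}
For $t\le2h$ use Lemma \ref{ker}(i). For $t\geq 2h$ put $Y_k(t)=e^{-ikc_*t}y_k(t)$, with $\theta=\lambda_*$. Then
$$\G(t,z,y)=\frac1\pi\int\sin(kz)\big[\sin(ky)\,{\rm Re}\,Y_k(t)+\cos(ky)\,{\rm Im}\,Y_k(t)\big]dk .$$
By \eqref{high} and \eqref{low}, at the cost of an error $O(e^{-\delta t})$ we may restrict to $|k|\le k_0$ and replace $Y_k$ by $d(\lambda_*+ik)\exp(t(-\sigma k^2+i\sigma'k^3+O(k^4)))$, where $\sigma'\in\R$. Set $k=\xi/\sqrt t$. The functions ${\rm Re}\,Y_k$ and $\sqrt t\,{\rm Im}\,Y_k$ are then bounded by $Ce^{-\delta\xi^2}$. They converge to $d_{\lambda_*}e^{-\sigma\xi^2}$ and to a polynomial times $e^{-\sigma\xi^2}$, respectively, also when $Y_k$ is evaluated at $t-s$.

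Now (i) follows from $|\sin(kx)|\le(1+|\xi|)\min\{1,|x|/\sqrt t\}$. For (ii) use in addition $\sin(kz)/z=k(1+o(1))$, the bound $|1-\cos(ky)|\le C(1+\xi^2)\min\{1,|y|/\sqrt t\}$, and dominated convergence. The sine term gives $\beta_1=d_{\lambda_*}/(2\sqrt\pi\sigma^{3/2})$, and the cosine term gives $\beta_2$.
\end{proof}

The next lemma carries information from the leading edge back to the front. It replaces the comparison principle.

\begin{lem}\label{strip}
There is $C_*>1$ with the following property. Let $Z$ be large, $W=Z^2\log^3Z$, and let $v_1,v_2$ be solutions with values in $[0,M]$ for $T-W-h\le t\le T$. Put $D=|\tilde v_1-\tilde v_2|$ and $\Pi=[T-W,T]\times(-\infty,C_*Z]$. Suppose that
$$D\le\min\{Z^N,Ye^{\lambda_*z}\}\ \hbox{ in }\Pi,\qquad D\le BZ\ \hbox{ in }\Pi\cap\{z\ge Z\}.$$
Then, for $1\le L\le Z$ and $-L\le z\le Z$,
$$D(T,z)\le CB(z+L+1)+Ye^{-\lambda_*L}+O(Z^{-\infty}),$$
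where the last term depends only on $g,K,h,M,N$.
\end{lem}

\begin{proof}
By \eqref{lap}, $a\tilde\mu$ is a probability measure. Let $(\tau_i,\xi_i)$ be independent with this law. Again by \eqref{lap}, they have exponential moments, $\E\xi_i=0$ because $\omega'(\lambda_*)=c_*$, and $\E e^{-(\lambda_*+\eta)\xi_i}<\infty$ for some $\eta>0$.

Let $t_0=T-W$ and redefine $D=Me^{\lambda_*z}$ for $t\le t_0$. Since $P*|\nu_1^{t_0}-\nu_2^{t_0}|\le M\mu*\one_{t\le t_0}$, \eqref{mild} gives
$$D(t,z)\le\E D(t-\tau_1,z-\xi_1),\qquad t_0<t\le T.$$
Run the walk $(T,z)-\sum_{i\le n}(\tau_i,\xi_i)$ until its space coordinate leaves $(-L,Z)$, or its time coordinate is $\le t_0$, or $n=n_0:=\lfloor Z^2\log^2Z\rfloor$. Let $(t',z')$ be the final point. Then $D(T,z)\le\E D(t',z')$ and $\E e^{(\lambda_*+\eta)z'}\le Cn_0e^{(\lambda_*+\eta)Z}$.

The event $t'\le t_0$ has probability at most $e^{-\delta W}$, by Chernoff's bound. Using $D\le Me^{\lambda_*z}$ and the inequalities of H\"older and Markov, we see that this event and the event $z'>C_*Z$ contribute $O(Z^{-\infty})$, provided $C_*>1+\lambda_*/\eta$.

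Outside these events there are three cases. The case $z'\le-L$ contributes at most $Ye^{-\lambda_*L}$. The case $z'\ge Z$ contributes at most $CB(z+L+1)$, by the gambler's ruin estimate \cite[Section 5.1]{LL}: a centered walk with finite variance, started at $z$, leaves $(-L,Z)$ on the right with probability at most $C(z+L+1)/(Z+L)$. Finally, by the central limit theorem the walk leaves $(-L,Z)$ with probability at least $\delta$ in each block of $\lceil Z^2\rceil$ steps. So the case $-L<z'<Z$ contributes at most $CZ^Ne^{-\delta\log^2Z}$.
\end{proof}

\section{Lower Estimates along Rays}

In this section the constants depend only on $g,K,h,M$. Fix $\lambda^\sharp\in I_K$ with $\lambda^\sharp>\lambda_*$, and put $c_0=\omega'(0)<c_*$.

\begin{lem}\label{har}
We have $v(h+1,x)\ge\delta\,\mm([x,x+1])$. For $t\ge h+1$ and $s>0$,
$$v(t,x)\le C\sqrt{1+s}\,e^{s+y^2/4s}\,v(t+s,x+y).$$
In particular $v>0$ for $t>h+1$.
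\end{lem}

\begin{proof}
The first bound follows from $v\ge P*\nu$. By \eqref{mild} and \eqref{fg}, $v$ is comparable to
$$P*\nu+(P*P)*Q*\big(\nu+Q*(v\one_{t>0})\big).$$
Note that $P*P=tP$, and that for $t\ge h+1$ the first term involves $P(r,\cdot)$ only for $r\ge1$. Since $(x+y)^2/(r+s)\le x^2/r+y^2/s$, the asserted inequality holds for the kernel $rP(r,x)$ when $r>0$, and for $P(r,x)$ when $r\ge1$.
\end{proof}

\begin{lem}\label{ray}
There is $N$ such that, for $t_0\ge h+1$, $\theta\in[0,\lambda^\sharp]$ and $t\geq C$,
$$v(t_0+t,x_0+\omega'(\theta)t)\ge t^{-N}\min\{1,e^{\Lambda(\theta)t}v(t_0,x_0)\}.$$
\end{lem}

\begin{proof}
Move the origin to $(t_0,x_0)$, and write $c=\omega'(\theta)$ and $\Lambda=\Lambda(\theta)$. Put
$$\Omega=\{(r,x):x\ge cr\},\qquad\mathcal B=\{(r,x):1<r\le1+h,\ 0\le x-cr\le1\},$$
$$\eta=t^{-2/\alpha}\min\{v(0,0),e^{-\Lambda t}\},\qquad a_t=a(1-1/t).$$
By Lemma \ref{har}, $v\ge\eta$ on $\mathcal B$ when $t$ is large. Define $u$ by $u=0$ for $r\le1$ and
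$$u=\eta\one_{\mathcal B}+a_t\one_\Omega\,(\mu*u).$$
The first term vanishes for $r>1+h$ and the second for $r\le1+h$.

By \eqref{lap} and induction in steps of length $h$, $u\le C\eta e_\theta$. Since $e_\theta\le e^{\Lambda r}$ on $\Omega$, we get $u\le Ct^{-2/\alpha}$ for $r\le t$. For such values of $u$ and large $t$, {\bf (M)} gives $g(y)\ge a_tu$ whenever $u\le y\le M$. Hence $v\ge u$ for $r\le t$, again by induction.

Consider the point $X=(t-1,c(t-1)+1)$. The value $u(X)$ is the sum over $n$ of $\eta a_t^n$ times the $\mu^{\otimes n}$-measure of the chains of $n$ steps $(\tau_i,y_i)$ which lead from $\mathcal B$ to $X$ inside $\Omega$. Every chain from $\mathcal B$ to $X$ has $\sum(y_i-c\tau_i)\ge0$. Starting after a minimum of the partial sums, we find a cyclic permutation of its steps with non-negative partial sums, and the permuted chain stays in $\Omega$. So the chains inside $\Omega$ carry at least the fraction $1/n$ of the measure. As $n\le t/h$,
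$$u(X)\ge\delta\eta\,t^{-1}(H*\one_{\mathcal B})(X)\ge\delta\eta\,t^{-3/2}e^{\Lambda t}.$$
The last step uses Lemma \ref{ker}(ii), with $K$ restricted to a compact set in $H=G*Q$. Finally $v(t,ct)\ge\delta v(X)$ by Lemma \ref{har}.
\end{proof}

\begin{coro}\label{spread}
There are positive $\eps_1,t_1,s_0,N_0$ such that, for $t_0\ge h+1$:
\begin{itemize}
\item[(i)] $v(t_0+t,x_0+c_0t)\ge\min\{\eps_1,2^{\lfloor t/t_1\rfloor}v(t_0,x_0)\}$ for $t\ge t_1$.
\item[(ii)] If $s\ge s_0$, $\theta\in[0,\lambda_*]$ and $v(t_0+s,x_0+\omega'(\theta)s)<\eps_1$, then $v(t_0,x_0)\le s^{N_0}e^{-\Lambda(\theta)s}$.
\end{itemize}
\end{coro}

\begin{proof}
(i) Choose $t_1$ large, with $t^{-N}e^{\omega(0)t}\ge2$ for $t\ge t_1$, and put $\eps_1=(2t_1)^{-N}$. Split $t$ into $\lfloor t/t_1\rfloor$ equal parts and apply Lemma \ref{ray} with $\theta=0$ to each.

(ii) Let $r=C_1\log s$ and define $\theta'$ by $\omega'(\theta')(s-r)+c_0r=\omega'(\theta)s$. Then $\theta\le\theta'\le\theta+Cr/s\le\lambda^\sharp$ for large $s$. If $C_1$ is large, (i) shows that $v<s^{-N}$ at the point $(t_0+s-r,x_0+\omega'(\theta')(s-r))$. By Lemma \ref{ray},
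$$v(t_0,x_0)<e^{-\Lambda(\theta')(s-r)}\le e^{-\Lambda(\theta)s+Cr}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{A} and Theorem \ref{C}}

Let $\ell=G*\nu$. We have $\int e^{\theta y}d\nu\le C\int e^{\theta y}d\mm$. Hence \eqref{Tp} and Lemma \ref{ker}(i) give
\begin{equation}\label{upper}
v\le\ell\le C_\theta e_\theta\quad\hbox{for }t\ge h+1,\ 0<\theta<\lambda_c .
\end{equation}

\subsection{A Liouville theorem}

\begin{pro}\label{liou}
Let $V$ be an entire solution with $V(0,0)>0$ and $\tilde V(t,z)\le C(1+|t|+z^2)^N$ for $t\le0$. Then $V=\phi_*(x-c_*t-x_0)$ for some $x_0$, where $\phi_*$ is a semi-wavefront which does not depend on $V$ and satisfies $\phi_*(z)\sim ze^{-\lambda_*z}$.
\end{pro}

\begin{proof}
Put $w=\tilde V$ and $\mathcal C_r=[-r^2,0]\times[-r,r]$, and let
$$p=\limsup_{r\to\infty}\frac{\log\sup_{\mathcal C_r}w}{\log r}\in[0,\infty).$$
We write $O^*(R^j)$ for a quantity which is $O(R^{j+\eps})$ for every $\eps>0$.

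{\it Step 1.} Lemma \ref{strip} with $v_2=0$, $Z=R$, $L=\log^2R$ and $B=O^*(R^{p-1})$ gives
\begin{equation}\label{near}
w(t,z)=O^*(R^{p-1})\quad\hbox{for }-R^2\le t\le0,\ |z|\le\log^2R .
\end{equation}
Take $\psi=0$ and $t_0=-R^2$ in \eqref{refl}. By \eqref{fg}, $F\le Cw\min\{1,(e^{-\lambda_*z}w)^\alpha\}$, and $w\le Me^{\lambda_*z}$. So the region $|z|\ge\log^2R$ contributes $O(R^{-\infty})$ to $\F$, and $\F=O^*(R^{p-1})$ on $[-R^2,0]$. By Lemma \ref{odd}(i), the term with $A$ in \eqref{refl} is $O^*(R^{p-1})$.

{\it Step 2.} Let $(t,z)\in\mathcal C_r$ with $z\ge\log^2R$ and $r\le R/\log^2R$. On the support of $\rho\ge0$ we have $\tau:=t-s=R^2+O(r^2)$. We split $\rho$ into three parts.

The part in $\{y\le0\}$ has bounded mass, so it contributes $O(1/R)$ to \eqref{refl}. The part in $\{y>R\log R\}$ contributes $O(R^{-\infty})$. Indeed, $\rho$ grows polynomially, and Lemma \ref{ker}(i) gives $\tilde G(\tau,\zeta)\le Ce^{-\eta|\zeta|+C\eta^2\tau}$ for small $\eta>0$, where we take $\eta=\delta R^{-1}\log R$. The remaining part has mass $O^*(R^{p+1})$, and on it Lemma \ref{ker}(ii) gives
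\begin{align*}
\G(\tau,z,y)&=2d_{\lambda_*}\Gamma_{\sigma\tau}(y)e^{-z^2/4\sigma\tau}\sinh\frac{zy}{2\sigma\tau}+O(R^{-2})\\
&=d_{\lambda_*}\frac{zy}{\sigma R^2}\Gamma_{\sigma R^2}(y)\big(1+O(r^2R^{-2}\log^2R)\big)+O(R^{-2}).
\end{align*}
Since $\rho\ge0$, there is $\beta_R\ge0$, independent of $r,t,z$, such that
\begin{equation}\label{lin}
w(t,z)=\beta_Rz\big(1+O(r^2R^{-2}\log^2R)\big)+O^*(R^{p-1}).
\end{equation}

{\it Step 3.} At the point $(0,\sqrt R)$, \eqref{lin} gives $\beta_R=O^*(R^{(p-1)/2}+R^{p-3/2})$. Now take $r=R/\log^2R$. By \eqref{near} and \eqref{lin}, $\sup_{\mathcal C_r}w=O^*(R^{(p+1)/2}+R^{p-1/2})$. Thus $p\le\max\{(p+1)/2,\,p-1/2\}$, that is, $p\le1$.

It follows that $\beta_R=O^*(1)$ and $w=\beta_Rz_++O^*(1)$ on $\mathcal C_{\sqrt R}$. Hence $\beta_{R'}-\beta_R=O^*(R^{-1/2})$ for $R\le R'\le2R$. So $\beta_R$ has a limit $\beta\ge0$, with $\beta_R-\beta=O^*(R^{-1/2})$, and
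\begin{equation}\label{beta}
|w(t,z)-\beta z_+|\le C_\eps(1+|t|+z^2)^\eps\quad\hbox{for }t\le0,\ \eps>0 .
\end{equation}

{\it Step 4.} Two entire solutions satisfying \eqref{beta} with the same $\beta$ coincide. For $t\le0$ this follows from Lemma \ref{strip} with $B=Z^{-1/2}$, $L=\log^2Z$ and $Z\to\infty$, and for $t>0$ from forward uniqueness. Comparing with the zero solution gives $\beta>0$. Comparing with $w(t-s,z)$, $s>0$, shows that $w$ does not depend on $t$. A translation in $x$ by $x_0$ multiplies $\beta$ by $e^{\lambda_*x_0}$, so $V$ is a translate of the unique solution $\phi_*$ with $\beta=1$. Finally, $\liminf_{z\to-\infty}\phi_*(z)>0$ by Corollary \ref{spread}(i), because $c_0<c_*$.
\end{proof}

\subsection{Sufficiency in the critical case}
Assume \eqref{Tp} with $c=c_*$. Apply Corollary \ref{spread}(ii) at a fixed point where $v>0$, with any $\theta<\lambda_*$. Together with \eqref{upper}, this shows that for large $T$ there is a largest $X(T)$ with $v(T,X(T))=\eps_1/2$, and that $\liminf X(T)/T\ge c_*$.

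Move the origin to $(T,X(T))$. Put
$$E_\Theta=\max_{\Theta\le\theta\le\lambda_*}e_\theta,\qquad 2\varkappa=\min_{[0,\lambda_*]}\omega'',\qquad N_1=N_0+2,$$
and let $S_0$ be a large constant.

\medskip
\noindent{\it Claim. Let $S_0\le S\le T/2$ and $\lambda_*/2\le\Theta'\le\Theta\le\lambda_*$. If $v\le e^{\varkappa S(\Theta-\Theta')^2}E_\Theta$ on $[-S-h,-S]\times\R$, then $v\le S^{N_1}E_{\Theta'}$ on $[-S,0]\times\R$.}
\medskip

Let $t\in[-S-h,-S]$. There are three regions.
\begin{itemize}
\item If $x\le c_*t$, then $v\le M\le Me_{\lambda_*}$.
\item If $x=\omega'(\theta)t$ with $\Theta'\le\theta\le\lambda_*$, then Corollary \ref{spread}(ii) and $v(0,0)<\eps_1$ give $v\le|t|^{N_0}e^{\Lambda(\theta)t}=|t|^{N_0}e_\theta(t,x)$.
\item If $x\ge\omega'(\Theta')t$, then $\partial_\theta\log e_\theta=\omega'(\theta)t-x\le-2\varkappa S(\theta-\Theta')$ for $\Theta'\le\theta\le\lambda_*$. So the hypothesis gives $v\le e_{\Theta'}$.
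\end{itemize}
Thus $v\le CS^{N_0}E_{\Theta'}$ at these times. Take a grid $\{\theta_j\}$ in $[\Theta',\lambda_*]$ which contains the endpoints and has at most $S$ points and mesh at most $C/S$. At these times $E_{\Theta'}\le C\sum_je_{\theta_j}$, because $\partial_\theta\log e_\theta$ vanishes at an interior maximum and $|\partial^2_\theta\log e_\theta|\le CS$. The bound $v\le CS^{N_0}\sum_je_{\theta_j}$ persists in time, and $\sum_je_{\theta_j}\le SE_{\Theta'}$. This proves the Claim.

Fix a small $\eta>0$. We have $\omega(\lambda_*-\eta)-c_*(\lambda_*-\eta)=O(\eta^2)$. So for large $T$, \eqref{upper} and the lower bound on $X(T)$ give $v\le e^{C\eta^2T}e_{\lambda_*-\eta}$ for $t\ge-T/2-h$. Put $S_j=2^{-j}T$. The Claim yields $v\le S_1^{N_1}E_{\Theta_1}$ on $[-S_1,0]\times\R$, with $\Theta_1=\lambda_*-C\eta$. By induction it yields $v\le S_j^{N_1}E_{\Theta_j}$ on $[-S_j,0]\times\R$ as long as $S_j\ge S_0$, where
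$$\Theta_{j+1}=\Theta_j-\sqrt{N_1\log S_j/(\varkappa S_{j+1})} .$$
The sum of these decrements is at most a constant times the last one. In particular $\Theta_j\geq\lambda_*/2$ if $S_0$ is large and $\eta$ is small. Hence, for $S_0\le S\le T/2$,
\begin{equation}\label{iter}
v\le(2S)^{N_1}E_\Theta\ \hbox{ on }[-S,0]\times\R,\qquad\Theta=\lambda_*-C\eta-C\sqrt{\log S/S}.
\end{equation}

Let $V$ be a limit of these translates along some $T_n\to\infty$. Then $V(0,0)=\eps_1/2$, and $V$ satisfies \eqref{iter} with $\eta=0$. For $t\le0$ and $0<\theta\le\lambda_*$ we have $\tilde e_\theta\le e^{(\lambda_*-\theta)z}$. Choosing $S=S_0+|t|+z^2$, we obtain
$$\tilde V(t,z)\le(2S)^{N_1}e^{C\sqrt{\log S}}.$$
By Proposition \ref{liou}, $V$ is a translate of the critical wave. In particular, this wave exists.

With $S=S_0$, \eqref{iter} gives $v\le Ce^{-\lambda_*x/2}$ for $-h\le t\le0$, $x\ge0$, uniformly in $T$. So the convergence to $V$ holds in the topology of \eqref{shape}, which is metrizable. Therefore the distance from the segment of $v$ at time $T$, translated by $X(T)$, to the set of translates of the wave tends to zero. Choosing an almost nearest translate defines $m(T)$. \qed

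\subsection{Sufficiency in the non-critical case}
Let $c>c_*$, $\lambda=\lambda_c$ and $\gamma_0=c-\omega'(\lambda)=\Lambda(\lambda)/\lambda>0$. Decrease $\alpha$ so that $(1+\alpha)\lambda<\lambda_*$. For small $\eps>0$ let $\nu_T$ be the restriction of $\nu$ to $|y-\gamma_0T|\le\eps T$, and write
$$\ell=\ell_T+r_T,\qquad\ell_T=G*\nu_T .$$

{\it Step 1.} Assume \eqref{Tp}. The integrals of $e^{(\lambda-\eta)y}$ over $y>(\gamma_0+\eps)T$ and of $e^{(\lambda+\eta)y}$ over $y<(\gamma_0-\eps)T$, with respect to $\nu$, are at most $e^{-\eta(\gamma_0+\eps)T+o(T)}$ and $e^{\eta(\gamma_0-\eps)T+o(T)}$. Moreover $e_{\lambda\pm\eta}(T,cT)=e^{(\mp\eta\gamma_0+O(\eta^2))T}$. Fix $\eta\ll\eps$. If $x_T=cT+o(T)$, Lemma \ref{ker}(i) gives for large $T$
\begin{equation}\label{outer}
r_T(T+t,x_T+x)\le e^{-\delta T}(e_{\lambda-\eta}+e_{\lambda+\eta})(t,x),\qquad t\ge-T/2 .
\end{equation}

{\it Step 2.} Assume also \eqref{Tm}. This condition passes from $\mm$ to $\nu$, because $K$ gives positive mass to a compact set. Let $y_0=(\gamma_0-\eps)T$ and $\eps'\ll\eps$. For $s\in[0,h]$ and $y\in[y_0,(1+\eps')y_0]$, Lemma \ref{ker}(ii) gives $G(T-s,(c-\eps)T-y)\ge e^{(\lambda\gamma_0-C\eps')T}$. Hence
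$$\ell(T,(c-\eps)T)\ge e^{(\lambda\eps-C\eps')T}>1 .$$
By this and \eqref{upper}, the largest root $m=m(T)$ of $\ell(T,m)=1$ exists, and $m=cT+o(T)$.

{\it Step 3.} By \eqref{outer}, the measure $d\pi=G(T-s,m-y)\,d\nu_T(s,y)$ has mass $1-o(1)$. On its support define $\theta=\theta(s,y)$ by $m-y=\omega'(\theta)(T-s)$, so that $|\theta-\lambda|\le C\eps$. By Lemma \ref{ker}, the ratio
$$G(T+t-s,m+x-y)/G(T-s,m-y)$$
equals $(1+o(1))e_\theta(t,x)$ locally uniformly in $(t,x)$. It is at most $C(T/(T+t-s))^{1/2}e_\theta(t,x)$ whenever $T+t>s$. As $\eps$ is arbitrary, $\ell(T+t,m+x)\to e_\lambda(t,x)$. Also $\ell(T+t,m+x)\le Ce^{-\lambda x/2}$ for $-h\le t\le0$, $x\ge0$.

Next, $f(v)\le C\min\{v,v^{1+\alpha}\}\le C(\ell_T^{1+\alpha}+r_T)$. The series for $G$ shows that $aH*G\le(t/h)G$, so $H*r_T$ is negligible by \eqref{outer}. Since $\omega(\theta)/\theta$ is decreasing, $(1+\alpha)\omega(\theta)-\omega((1+\alpha)\theta)\ge\delta$ for $\theta$ near $\lambda$. Jensen's inequality and Lemma \ref{ker}(i) then give
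$$(H*\ell_T^{1+\alpha})(T+t,m+x)\le C\int e_\theta^{1+\alpha}(t,x)\int_0^{T+t-s}e^{-\delta r}\Big(\frac{T}{T+t-s-r}\Big)^{\frac{1+\alpha}2}dr\,d\pi .$$
The inner integral has a finite limit, independent of $t$, because $\alpha<1$. By \eqref{duh}, every limit $V$ of $v(T+\cdot,m(T)+\cdot)$ therefore satisfies
\begin{equation}\label{sand}
e_\lambda-Ce_\lambda^{1+\alpha}\le V\le e_\lambda .
\end{equation}

By \eqref{lap}, $a\mu*e_\lambda^{1+\alpha}$ is a multiple of $e_\lambda^{1+\alpha}$ with factor less than one. Iterating $|V_1-V_2|\le a\mu*|V_1-V_2|$, we see that only one entire solution satisfies \eqref{sand}. It is thus invariant under $(t,x)\mapsto(t+s,x+cs)$. So $V=\phi_c(x-ct)$, which is a semi-wavefront by Corollary \ref{spread}(i). This proves \eqref{shape}. \qed

\subsection{Necessity}
Suppose that \eqref{shape} holds. For $s\in[-h,0]$ let $\Delta=|m(t+s)-m(t)-cs|$. Comparing \eqref{shape} at the times $t$ and $t+s$ gives $\sup_{z\ge0}|\phi_c(z+\Delta)-\phi_c(z)|\to0$. Since $\phi_c>0$ and $\phi_c(+\infty)=0$, we obtain
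\begin{equation}\label{incr}
\sup_{-h\le s\le0}|m(t+s)-m(t)-cs|\to0,\qquad m(t)/t\to c .
\end{equation}

Suppose that \eqref{Tp} fails. By Lemma \ref{har} there are $\theta\in(0,\lambda_c)$ and $y_n\to\infty$ with $v(h+1,y_n)\ge e^{-\theta y_n}$. Put $s_n=(1+\eps)\theta y_n/\Lambda(\theta)$. By Corollary \ref{spread}(ii),
$$v(h+1+s_n,y_n+\omega'(\theta)s_n)\ge\eps_1\quad\hbox{for large }n .$$
The number $y_n/s_n+\omega'(\theta)$ does not depend on $n$, and it tends to $\omega(\theta)/\theta>c$ as $\eps\to0$. This contradicts \eqref{shape} and \eqref{incr}.

Now let $c>c_*$, $\lambda=\lambda_c$, and suppose that \eqref{Tm} fails. Then $\mm([y_n,(1+\eps)y_n])\le e^{-(\lambda+\delta)y_n}$ for some $y_n\to\infty$, and we may assume $\lambda\eps<\delta$. Put $T_n=(1+\eps/2)y_n/\gamma_0$, and split $v_0$ into its parts inside and outside this interval. This splits $\nu$ and $\ell$. The computation leading to \eqref{outer} shows that the outer part contributes $o(1)$ to $\ell(T_n,m(T_n))$. By Lemma \ref{ker}(i) with $\theta=\lambda$, the inner part contributes at most $e^{(\lambda\eps-\delta)y_n+o(y_n)}$. So $v(T_n,m(T_n))\to0$, which contradicts $\phi_c(0)>0$. Theorem \ref{A} is proved. \qed

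\medskip
This argument used only that $\phi_c$ is a semi-wavefront of speed $c$. Hence every semi-wavefront of speed $c\geq c_*$ satisfies the conditions of Theorem \ref{A}, and so it is a translate of $\phi_c$.

\subsection{Proof of Theorem \ref{C}}
Assume {\bf (E)}, {\bf (IC)} and \eqref{shape}. By \eqref{incr} there are $T_0>h+1$, $R$ and $\delta$ such that, for $s\ge T_0$,
$$|m(s+h)-m(s)-c_0h|\le R,\qquad v(s,x)\ge\delta\ \hbox{ if }|x-m(s)|\le R .$$
By {\bf (IC)} and Lemma \ref{har}, we may also assume $v(s,x)\ge\delta$ for $x\le m(s)$ and $s\in[T_0,T_0+h]$.

Let $x\le m(t)-N$, and follow the points $(t-jh,x-c_0jh)$, $j=0,1,\dots$. Their distance to the graph of $m$ changes by at most $R$ at each step. So they either come within distance $R$ of the graph, at some $j\ge N/R-1$, or reach the times $[T_0,T_0+h]$ on its left. In both cases $v\ge\delta$ at the point reached. If $N$ and $t$ are large, Corollary \ref{spread}(i) gives $v(t,x)\ge\eps_1$.

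Consequently, if $t_n\to\infty$ and $x_n-m(t_n)\to-\infty$, every limit of $v(t_n+\cdot,x_n+\cdot)$ has positive infimum, and thus equals $\kappa$. In the same way $\phi_c(-\infty)=\kappa$. Hence the convergence is uniform.

For the converse, first take $v_0=\kappa$ for $x\le0$ and $v_0=\phi_c(x-cs)$ for $x>0$. Then $v(t,-\infty)=\kappa$, so uniform convergence gives $\phi_c(-\infty)=\kappa$. Let $V$ be an entire solution with positive infimum. Modify $v_0$ on disjoint intervals $|x-x_n|\le R_n$, contained in $(-\infty,-n^2)$, by setting $v_0(s,x)=V(s-n,x-x_n)$ there. If the $R_n$ are large enough, \eqref{duh} gives $v(n,x_n)\to V(0,0)$. Since $x_n-m(n)\to-\infty$, uniform convergence gives $V(0,0)=\kappa$. The same holds for all translates of $V$, which is {\bf (E)}.

Finally, assume {\bf (G)}, and let $I=[\inf V,\sup V]\subset(0,\infty)$ for an entire solution $V$. From $V=\mu*g(V)$ we get $I\subset g(I)$; compare \cite{GPT}. Choose $u_1,u_2\in I$ with $g(u_1)=\max I$ and $g(u_2)=\min I$. If $I\ne\{\kappa\}$, then $u_1<\kappa<u_2$. So $g(u)=u_2$ for some $u\in[u_1,\kappa)$, and $g(g(u))\le u$. As $g(g(y))>y$ for small $y>0$, the map $g\circ g$ has a fixed point in $(0,\kappa)$. This contradicts {\bf (G)}. \qed

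\section{Proof of Theorem \ref{B} and Theorem \ref{D}}

In this section $\lambda=\lambda_*$. We use the notation of \eqref{refl} with $t_0=0$, taking $\psi=0$ for Theorem \ref{B} and $\psi=\phi_*(x-c_*t)$ for Theorem \ref{D}. The measure $|\rho|$ is finite, and it has a finite first moment in $y$ in the cases of Theorem \ref{B} and Theorem \ref{D}(ii).

By \eqref{duh} and Lemma \ref{ker}(i), $U$ is bounded on $[h+1,2h+1]\times\R$, and the above properties of $\rho$ persist at time $2h+1$. After a shift in time we may therefore assume $|U|\le B_0$ on $[-h,0]\times\R$, and hence for all $t$.

\subsection{The leading edge}
Put
$$\bar b(t)=t^{-3/2}\Big(1+\int\min\{1+|y|,\sqrt t\}\,d|\rho|\Big).$$
Then $\bar b(t)=o(1/t)$, the function $t^{3/2}\bar b(t)$ is non-decreasing, and $t\bar b(t)$ is non-increasing. If $\int|y|\,d|\rho|<\infty$, put
$$b(t)=\beta t^{-3/2},\qquad\beta=\int(\beta_1y+\beta_2)\,d(\rho-A).$$
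Otherwise put $b(t)=\beta_1t^{-3/2}\int ye^{-y^2/4\sigma t}d\rho$. The integral defining $\beta$ converges by the first assertion of the next proposition. In both cases $b=O(\bar b)$, and $b(t)-b(T)=o(\bar b(T))$ when $T\to\infty$ and $t/T\to1$.

\begin{pro}\label{edge}
We have $\F(t)\le Ct^{1/8}\bar b(t)$ for $t\ge1$, where $C$ depends on the datum only through $M$ and $B_0$. Moreover, as $t\to\infty$,
\begin{equation}\label{asy}
U(t,z)=z\big(b(t)+o(\bar b(t))\big)\quad\hbox{uniformly for }\tfrac12t^{1/4}\le z\le2C_*t^{1/4}.
\end{equation}
\end{pro}

\begin{proof}
Since $v,\psi\le C(1+z_+)e^{-\lambda z}$, \eqref{fg} gives $|F|\le Ce^{-\delta z_+}|U|$. Also $|U|\le\min\{B_0,Me^{\lambda z}\}$. Therefore $\F\le C$, and
$$\F(t)\le C\log^4t\sup_{|z|\le\log^2t}|U(t,z)|+O(t^{-\infty}).$$
Let $z$ be as in \eqref{asy}. Split the term with $A$ in \eqref{refl} at $s=t/2$ and use Lemma \ref{odd}(i). For large $t$ this gives
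\begin{equation}\label{boot0}
\frac{|U(t,z)|}z\le C\bar b(t)+Ct^{-3/2}\int_0^t\F+Ct^{-1/4}\log t\sup_{[t/3,t]}\F .
\end{equation}
Lemma \ref{strip} with $Z=t^{1/4}$, $L=\log^2t$ and $Y=M$ now yields
$$\F(t)\le C\log^7t\,\Big(\bar b(t)+t^{-3/2}\int_0^t\F+t^{-1/4}\sup_{[t/4,t]}\F\Big).$$
By the monotonicity of $t^{3/2}\bar b$,
\begin{equation}\label{tail}
t^{-3/2}\int_{s_1}^ts^{1/8}\bar b(s)\,ds\le Cs_1^{-3/8}\bar b(t),\qquad1\le s_1\le t .
\end{equation}
So a bound $\F(t)\le C(t^{-p}+t^{1/8}\bar b(t))$ for $t\geq1$ implies the same bound with $p+1/5$ in place of $p$. Starting from $p=0$, eight steps give the first assertion.

Return to \eqref{refl}, divided by $z$. As in \eqref{boot0}, the part of $A$ with $s\ge t/2$ contributes $O(t^{-1/8}\log t\cdot\bar b(t))$. By \eqref{tail}, the part with $s_1+h\le s\le t/2$ contributes $O(s_1^{-3/8}\bar b(t))$. Apply Lemma \ref{odd}(ii) to $\rho$ and to the rest of $A$, and let $t\to\infty$ and then $s_1\to\infty$. If the first moment of $|\rho|$ is finite, dominated convergence gives \eqref{asy}. If it is infinite, then $t^{-3/2}=o(\bar b(t))$, and only the term defining $b(t)$ remains.
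\end{proof}

\begin{lem}\label{bump}
Let $v_0=\psi$ for $s<0$ and $v_0(0,x)=\psi(0,x)+n^{-1}e^{-\lambda x}\one_{[n,n+1]}(x)$. Then $\beta\to\beta_1>0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Here $\rho=\delta_0\otimes n^{-1}\one_{[n,n+1]}dy$, so $\int(\beta_1y+\beta_2)d\rho\to\beta_1$. By Proposition \ref{edge}, $\F(t)\le C(1+t)^{-11/8}$ uniformly in $n$. Since $|U|\le\min\{1/n,Me^{\lambda z}\}$, we have $\F(t)\to0$ for each $t$. Hence $\int(1+|y|)\,d|A|\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
We first show that $\beta>0$. For small $\delta$, the function $g_-(u)=g(\min\{u,\delta\})$ is non-decreasing, satisfies {\bf (M)}, and is at most $g$ on $[0,M]$. Let $v_-$ solve \eqref{eq} with $g_-$ and the datum of Lemma \ref{bump}, with $\psi=0$. Fix $n$ so large that $v_-$ has a positive coefficient $\beta$ and that $v(h+2,\cdot)\ge n^{-1}e^{-\lambda n}$ on $[0,1]$. By \eqref{mild} and induction in steps of length $h$, $v(t+h+2,x)\ge v_-(t,x+n)$. So \eqref{asy} gives $\beta>0$ for $v$.

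Put $y_T=\lambda^{-1}\log(\beta T^{-3/2})$, $v_1(t,x)=v(t,x+y_T)$, $v_2=\phi_*(x-c_*t)$ and $Z=T^{1/4}$. Then $\tilde v_1\le CT^{3/2}$. By \eqref{asy}, $\tilde v_1$ and $\tilde v_2$ both equal $z(1+o(1))$ for $T-T^{3/4}\le t\le T$ and $Z\le z\le C_*Z$. Lemma \ref{strip} gives, for fixed $L$ and $t\in[T-h,T]$,
$$|v_1-v_2|(t,c_*t+z)\le e^{-\lambda z}\big(o(1)(z+L+1)+Me^{-\lambda L}\big),\qquad-L\le z\le Z .$$
For $z\ge Z$ both functions are $O(T^{-\infty})$. Letting $T\to\infty$ and then $L\to\infty$, we obtain \eqref{shape} with $m(T)=c_*T+y_T$. Thus $x_\infty=\lambda^{-1}\log\beta$. \qed

\subsection{Proof of Theorem \ref{D}}
The function $\Phi=e^{\lambda z}\phi_*$ satisfies $\Phi=z+o(z)$. The profile equation then gives $\Phi''+(c_*-2\lambda)\Phi'=o(z)$, so $\Phi'=o(z)$ by interior estimates. Hence $-\phi_*'(z)\sim\lambda ze^{-\lambda z}$ as $z\to+\infty$. Also $\phi_*'$ and $\phi_*''$ are bounded. Put
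$$y_T=b(T)/\lambda,\qquad Z=T^{1/4},\qquad d(t,z)=|v(t,c_*t+z)-\phi_*(z-y_T)| .$$
By \eqref{asy},
\begin{equation}\label{right}
e^{\lambda z}d(t,z)=o(\bar b(T))Z\quad\hbox{for }T-2T^{3/4}\le t\le T,\ Z\le z\le C_*Z ,
\end{equation}
and $d=O(T^{-\infty})$ for $z\ge Z$. As in the preceding proof, Lemma \ref{strip} shows that $v$ converges in shape along $c_*t$. By Theorem \ref{C} the convergence is uniform. So there is $N$ such that, for $z\le-N$ and large $t$ and $T$, both $v(t,c_*t+z)$ and $\phi_*(z-y_T)$ lie in an interval where $g$ has Lipschitz constant $k_g<1$.

Define
$$\mathcal Y(t)=\|v(t,c_*t+\cdot)-\phi_*(\cdot-y_t)\|_\infty/\bar b(t),\qquad\mathcal Y^*=\sup_{[T/2,T]}\mathcal Y .$$
For $T-2T^{3/4}\le t\le T$ we have $d\le(2\mathcal Y^*+o(1))\bar b(T)$, because $y_t-y_T=o(\bar b(T))$. Use this bound as $Y$ in Lemma \ref{strip}, together with \eqref{right} and a fixed $L\ge N$. For $T-T^{3/4}\le t\le T$ and $z\ge-N$ we obtain
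$$d(t,z)\le\eta_T:=\big(2e^{\lambda(N-L)}\mathcal Y^*+o(1)\big)\bar b(T).$$
At these times the difference of the birth terms is therefore at most $k_g\|d(t,\cdot)\|_\infty+a\eta_T$ everywhere. So $\|d(t,\cdot)\|_\infty$ is a sub-solution, in integral form, of $y'=-y+k_gy(t-h)+a\eta_T$ on $[T-T^{3/4}+h,T]$. Hence
$$\|d(T,\cdot)\|_\infty\le\frac{a\eta_T}{1-k_g}+Ce^{-\delta T^{3/4}} .$$
If $L$ is large, this means $\mathcal Y(T)\le\frac12\sup_{[T/2,T]}\mathcal Y+o(1)$. As $\mathcal Y$ is locally bounded, it is bounded, and then it tends to zero. We have proved that, uniformly on $\R$,
\begin{equation}\label{final}
v(t,c_*t+z)-\phi_*(z)=-\lambda^{-1}b(t)\phi_*'(z)+o(\bar b(t)).
\end{equation}

Since $b=O(\bar b)$ and $\bar b=o(1/t)$, \eqref{final} gives the estimate in (i). For its sharpness take $v_0=\psi$ for $s<0$ and
$$v_0(0,x)=\phi_*(x)+x^{1-2\gamma}e^{-\lambda x}\one_{x>1},\qquad1<\gamma<3/2 .$$
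Then $b(t)$ and $\bar b(t)$ are both of exact order $t^{-\gamma}$. In case (ii) we have $b(t)=\beta t^{-3/2}$ and $\bar b(t)=O(t^{-3/2})$, so \eqref{final} gives the stated limit. Lemma \ref{bump} provides compactly supported perturbations with $\beta\ne0$. \qed

\end{document}
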